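\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\tikzset{vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4.6mm,font=\small},
         tm/.style={fill=white,inner sep=1pt,font=\scriptsize},
         ear/.style={blue,very thick}}

\title{Mengerian graphs: a short proof of the characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a temporal graph every edge carries a time, and a path is temporal if these times never decrease along it. A graph, possibly with parallel edges, is Mengerian if the vertex version of Menger's Theorem holds for its temporal paths however the times are chosen. Ibiapina and Silva, extending a theorem of Kempe, Kleinberg and Kumar (STOC'2000) on simple graphs, characterized the Mengerian graphs by three forbidden m-topological minors. We give a short and self-contained proof of their theorem. It compares the two families of paths that induction provides when the latest edge is contracted and when one of its endpoints is deleted. All three forbidden graphs then come from a single lemma on how a path can touch a cycle.
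\end{abstract}

\section{Introduction}

Temporal graphs model networks whose links are available only at certain moments, such as timetables or records of contacts; see~\cite{Meeks} for a recent survey. The paths that matter in such a network are those that move forward in time, and many classical theorems fail for them. Berman~\cite{B} observed that the vertex version of Menger's Theorem~\cite{Menger} is one of these. Kempe, Kleinberg and Kumar~\cite{KKK} then asked on which graphs it holds for every assignment of times, and called these graphs Mengerian. For simple graphs, they showed that the only forbidden topological minor is the gem.

A link that is available several times is represented by parallel edges, and in this setting two more forbidden graphs appear. The complete characterization is due to Ibiapina and Silva~\cite{ISfct,IS}. Their proof is long, and it relies on theorems from both~\cite{B} and~\cite{KKK}. Here we give a short proof from first principles.

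\paragraph{Our Results.}
Let $G$ be a graph and let $\lambda\colon E(G)\to\mathbb{N}\setminus\{0\}$ be a \emph{time-function}. A walk or path is \emph{temporal} if $\lambda$ is non-decreasing along it. For distinct non-adjacent vertices $s,t$, let $p(s,t)$ be the largest number of temporal $s,t$-paths that are pairwise \emph{disjoint}, meaning that they share no internal vertex. Let $c(s,t)$ be the smallest size of a \emph{temporal $s,t$-cut}, that is, a subset of $V(G)\setminus\{s,t\}$ meeting every temporal $s,t$-path. Clearly $p(s,t)\le c(s,t)$. If $s$ and $t$ are adjacent, both numbers are computed after deleting the edges between them (this convention is discussed below). We call $G$ \emph{Mengerian} if $p(s,t)=c(s,t)$ for all $\lambda$ and all distinct $s,t$.

\begin{theorem}[Ibiapina and Silva~\cite{IS}]\label{main}
A graph is Mengerian if and only if none of the graphs $\cF_1,\cF_2,\cF_3$ of Figure~\ref{fig:forb} is an m-topological minor of it.
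\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\node[vx] (s) at (0,0) {$s$}; \node[vx] (t) at (3.6,0) {$t$};
\node[vx] (u) at (0.6,2) {$u$}; \node[vx] (v) at (3,2) {$v$};
\node[vx] (w) at (1.8,0) {$w$}; \node[vx] (x) at (1.8,1.2) {$w'$};
\draw (s)--node[tm]{2}(u); \draw (u)--node[tm]{3}(v); \draw (v)--node[tm]{3}(t);
\draw (s)--node[tm]{3}(w); \draw (w)--node[tm]{2}(t);
\draw (u)--node[tm]{2}(x); \draw (x)--node[tm]{3}(v);
\draw (w) to[bend left=30] node[tm]{2} (x);
\draw (w) to[bend right=30] node[tm]{3} (x);
\node at (1.8,-0.8) {$\cF_1$};
\end{scope}
\begin{scope}[xshift=4.35cm]
\node[vx] (s) at (0,0) {$s$}; \node[vx] (t) at (3.6,0) {$t$};
\node[vx] (u) at (0.6,2) {$u$}; \node[vx] (v) at (3,2) {$v$};
\node[vx] (w) at (1.2,0) {$w$}; \node[vx] (x) at (2.4,0) {$w'$};
\draw (s)--node[tm]{2}(u); \draw (u)--node[tm]{3}(v); \draw (v)--node[tm]{3}(t);
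\draw (s)--node[tm]{3}(w); \draw (x)--node[tm]{2}(t);
\draw (u)--node[tm]{2}(w); \draw (x)--node[tm]{3}(v);
\draw (w) to[bend left=30] node[tm]{2} (x);
\draw (w) to[bend right=30] node[tm]{3} (x);
\node at (1.8,-0.8) {$\cF_2$};
\end{scope}
\begin{scope}[xshift=8.7cm]
\node[vx] (s) at (0,0) {$s$}; \node[vx] (t) at (3.6,0) {$t$};
\node[vx] (u) at (0.6,2) {$u$}; \node[vx] (v) at (3,2) {$v$};
\node[vx] (w) at (1.8,0) {$w$};
\draw (s)--node[tm]{2}(u); \draw (u)--node[tm]{3}(v); \draw (v)--node[tm]{3}(t);
\draw (s)--node[tm]{3}(w); \draw (w)--node[tm]{2}(t);
\draw (u)--node[tm]{2}(w); \draw (w)--node[tm]{3}(v);
\node at (1.8,-0.8) {$\cF_3$ (the gem)};
\end{scope}
\end{tikzpicture}
\caption{The three forbidden graphs. The numbers are the times used in Section~\ref{sec:nec}.}
\label{fig:forb}
\end{figure}

We call an m-subdivision of one of these three graphs an \emph{obstruction}. Its \emph{terminals} are $s$ and $t$. Its \emph{hub} is the vertex set of the doubled path that replaces $ww'$, or just $\{w\}$ in the case of the gem. Formal definitions are in Section~\ref{sec:defs}. We prove the following more precise statement, whose second part is suited to induction.

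\begin{theorem}\label{thm:local}
Let $s,t$ be distinct non-adjacent vertices of a graph $G$.
\begin{enumerate}[label=(\alph*)]
\item If $G$ contains an obstruction with terminals $s$ and $t$, then $p(s,t)<c(s,t)$ for some time-function.
\item If $G$ contains no obstruction whose hub avoids $\{s,t\}$, then $p(s,t)=c(s,t)$ for every time-function.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} follows by applying Theorem~\ref{thm:local} to $G$ minus the edges between $s$ and $t$, since no obstruction has an edge joining its terminals. As $\cF_1$ and $\cF_2$ cannot occur in a simple graph, we also get a new proof of the characterization in~\cite{KKK}.

\paragraph{Related works and remarks.}
The proof of sufficiency in~\cite{IS} splits according to the maximum degree of the underlying simple graph. When it is at least four, the proof uses a decomposition theorem from~\cite{KKK} for graphs with no subdivided gem. When it is at most three, the proof uses Berman's theorem on edge disjoint temporal paths~\cite{B} to show that the graph has a so-called crossed structure. In both cases it then goes through the possible positions of $s$ and $t$, with the help of a lemma on cuts formed by two multiedges. We use none of these steps, nor Menger's Theorem itself.

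Several of our ingredients are borrowed. Contracting an edge is a known way of proving Menger's Theorem; see G\"oring~\cite{G}. Choosing two families of paths with a smallest union is a standard rerouting device. From~\cite{IS} we take the descriptions of $\cF_1$ and $\cF_2$ by cycles attached to a doubled path, and the way of giving times to the edges outside an obstruction.

Some convention for adjacent pairs is needed in Theorem~\ref{main}. The definition in~\cite{IS} mentions only non-adjacent pairs. Read literally, it makes $K_5$ Mengerian for lack of such pairs, although $K_5$ contains the gem. Our convention is equivalent to counting each edge between $s$ and $t$ both as a path and as an element of the cut. Theorem~\ref{thm:local} does not depend on this choice. Under the literal definition, it gives sufficiency in full, and it gives necessity whenever the terminals of some obstruction are non-adjacent in $G$.

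Other temporal versions of Menger's Theorem are studied in~\cite{MMS,ISsnap}. A polynomial-time recognition algorithm for Mengerian graphs is given in~\cite{IS}, and we do not revisit it.

Section~\ref{sec:defs} fixes the notation. Parts (a) and (b) of Theorem~\ref{thm:local} are proved in Sections~\ref{sec:nec} and~\ref{sec:suf}, respectively.

\section{Basic Definitions and Terminology}\label{sec:defs}

Graphs are finite and loopless. Two edges are \emph{parallel} if they have the same endpoints. Walks and paths include their edges, and a \emph{cycle} always has at least three vertices. We write $xPy$ for the subpath of $P$ from $x$ to $y$, and $xPyQz$ for the walk that follows $P$ from $x$ to $y$ and then $Q$ from $y$ to $z$. For a family $\cA$ of paths, $E(\cA)$ is the set of edges used by its members. Removing closed subwalks from a temporal $s,t$-walk leaves a temporal $s,t$-path.

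Each of $\cF_1,\cF_2,\cF_3$ is the union of three edge disjoint paths: the path $J=(s,u,v,t)$, and the paths $P$ and $Q$ below.
\[
\begin{array}{c|ccc}
 & \cF_1 & \cF_2 & \cF_3\\ \hline
P & (u,w',w,t) & (u,w,w',t) & (u,w,t)\\
Q & (s,w,w',v) & (s,w,w',v) & (s,w,v)
\end{array}
\]
In particular, $w$ and $w'$ are joined by two edges in $\cF_1$ and in $\cF_2$.

To \emph{m-subdivide} a pair $xy$ joined by $\mu\ge1$ edges is to replace these edges by a new vertex that is joined by $\mu$ edges to each of $x$ and $y$. An \emph{m-subdivision} of $F$ is the result of zero or more such operations. If $G$ has one as a subgraph, then $F$ is an \emph{m-topological minor} of $G$.

An obstruction is therefore also an edge disjoint union of three paths, which we still call $J$, $P$ and $Q$. The paths $P$ and $Q$ meet $J$ only at their ends, and the \emph{hub} is $V(P)\cap V(Q)$. In an obstruction, a vertex outside the hub is incident to at most three edges, no two of them parallel.

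\section{Proof of necessity of Theorem~\ref{main}}\label{sec:nec}

One time-function serves for all obstructions.

\begin{proof}[Proof of Theorem~\ref{thm:local}(a)]
Let $H=J\cup P\cup Q$ be an obstruction in $G$ with terminals $s,t$. Give time~2 to the edges of $sJu$ and $P$, and time~3 to the edges of $Q$ and $uJt$. Give an edge outside $H$ time~1 if it is incident to $t$, and time~4 otherwise. Since $s$ and $t$ are non-adjacent, a temporal $s,t$-path starts at time at least~2 and finishes at time at most~3. Hence it lies in $H$.

The paths $J$, $sJuPt$ and $sQvJt$ are temporal. The last two share only $s$, $t$ and the hub, and $J$ avoids the hub. So no internal vertex is common to all three, and $c(s,t)\ge2$.

Two disjoint temporal $s,t$-paths would use both edges of $H$ at $s$ and both edges of $H$ at $t$. The path that starts at time~3 has all its edges in the tree $Q\cup uJt$, so it is $sQvJt$. The path that finishes at time~2 has all its edges at time~2, so it is $sJuPt$. These two paths meet in the hub. Thus $p(s,t)=1$.
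\end{proof}

\section{Proof of sufficiency of Theorem~\ref{main}}\label{sec:suf}

We start with two lemmas in which time plays no role. The first allows us to contract an edge in the induction.

\begin{lemma}\label{lem:lift}
Let $v,t$ be adjacent in $G$, and let $G'$ be obtained by deleting the edges between them and identifying them into a vertex $t'$. If $G'$ contains an obstruction $H$ whose hub avoids $t'$, then $G$ contains an obstruction with the same hub.
\end{lemma}

\begin{proof}
At most three edges of $H$ are incident to $t'$, and no two of them are parallel. If in $G$ they are all incident to $v$, or all to $t$, then $H$ is a subgraph of $G$. Otherwise one of $v,t$ is incident to exactly one of them, say $e$. The edges of $H$ together with an edge $vt$ then form a copy of $H$ in which $e$ is subdivided.
\end{proof}

The second lemma is the only place where we construct the forbidden graphs.

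\begin{lemma}\label{lem:touch}
Let $D$ be a cycle and let $N$ be an $a,b$-path that is edge disjoint from $D$, with $a,b\in V(D)$. Let $Z$ be the set of internal vertices of $N$ that lie on $D$. Suppose that $Z\neq\emptyset$, that the penultimate vertex of $N$ is not on $D$, and that $D\cup N$ contains no obstruction whose hub is a subset of $Z$. Then:
\begin{enumerate}[label=(\roman*)]
\item one of the two neighbors of $a$ along $D$ belongs to $Z$;
\item if the second vertex of $N$ is not on $D$, then the vertices of $Z$ are consecutive along $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the first edge of $N$ is parallel to an edge of $D$, both statements are trivial, so assume it is not. A \emph{run} is a maximal subpath of $N$ whose vertices lie on $D$ and whose edges are all parallel to edges of $D$. A run may be a single vertex, and its vertices are consecutive along $D$. Each of $a$ and $b$ is a run on its own. The other runs, which we call \emph{inner}, partition $Z$.

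Let $L=xNy$ be an inner run, where $N$ is traversed from $a$ to $b$. Among the vertices of $N$ on $D$, let $x^-$ be the last one before $x$ and let $y^+$ be the first one after $y$. We call $x^-Nx$ and $yNy^+$ the \emph{ears} of $L$. The ears have no internal vertex on $D$. By the maximality of $L$, neither ear is a single edge parallel to an edge of $D$. The \emph{tour} of $L$ goes around $D$ from $y$, starting with a step to a vertex outside $L$. If $x=y$ there are two possible directions, and we take the one that meets $y^+$ before $x^-$. We first show that, for every inner run,
\begin{equation}\label{eq:cross}
\text{the tour meets $x^-$ before $y^+$; in particular, $x\ne y$.}
\end{equation}

Suppose not, and see Figure~\ref{fig:touch}(a). The ear $yNy^+$ forms a cycle with the part of the tour from $y$ to $y^+$. The ear $x^-Nx$ forms a cycle with the part from $x^-$ to $x$. Each of these cycles has a third vertex. Hence $D\cup x^-Ny^+$ is an m-subdivision of $\cF_2$, or of $\cF_3$ if $x=y$, with $x^-,x,y,y^+$ in the roles of $u,w,w',v$. Its hub is $V(L)\subseteq Z$, a contradiction.

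\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
\draw (0,0) circle (1.4);
\coordinate (x) at (120:1.4); \coordinate (y) at (60:1.4);
\coordinate (l) at (220:1.4); \coordinate (r) at (-40:1.4);
\draw[ear] (l) to[bend right=25] (x) -- (y) to[bend right=25] (r);
\foreach \p in {x,y,l,r} \fill (\p) circle (2pt);
\node[above left] at (x) {$x$}; \node[above right] at (y) {$y$};
\node[below left] at (l) {$x^-$}; \node[below right] at (r) {$y^+$};
\node at (0,0.95) {$L$};
\node at (0,-1.95) {(a) $\cF_2$, or $\cF_3$ if $x=y$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\draw (0,0) circle (1.4);
\coordinate (x) at (120:1.4); \coordinate (y) at (60:1.4);
\coordinate (l) at (220:1.4); \coordinate (r) at (-40:1.4);
\draw[ear] (r) -- (x) -- (y) -- (l);
\foreach \p in {x,y,l,r} \fill (\p) circle (2pt);
\path (y) -- (l) coordinate[pos=0.7] (m);
\filldraw[fill=white] (m) circle (2.2pt);
\filldraw[fill=white] (10:1.4) circle (2.2pt);
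\node[above left] at (x) {$x$}; \node[above right] at (y) {$y$};
\node[below left] at (l) {$y^+$}; \node[below right] at (r) {$x^-$};
\node at (0,0.95) {$L$};
\node at (0,-1.95) {(b) $\cF_1$};
\end{scope}
\end{tikzpicture}
\caption{The cycle $D$ (thin), and an inner run $L$ with its ears (thick). The tour goes clockwise from $y$. In (b), the white vertices are the terminals.}
\label{fig:touch}
\end{figure}

Now let $L$ be the last inner run. Then $y^+=b$, so the ear $yNy^+$ has an internal vertex. Suppose that the part of the tour from $y$ to $x^-$ also has one, as in Figure~\ref{fig:touch}(b). By~\eqref{eq:cross}, $D\cup x^-Ny^+$ is then an m-subdivision of $\cF_1$ with hub $V(L)$: the vertices $x^-,y,x,y^+$ play the roles of $u,w,w',v$, and the two internal vertices are the terminals. This is excluded, so $x^-$ and $y$ are neighbors along $D$.

Suppose that $x^-\neq a$. Then $x^-$ is the last vertex of the previous inner run $L'$, which has at least two vertices by~\eqref{eq:cross}. So the tour of $L'$ steps from $x^-$ to $y$ and then passes through the vertices of $L$ until $x$. Now $x$ is the end of the second ear of $L'$, while the first ear of $L'$ starts outside $L$. This contradicts~\eqref{eq:cross} for $L'$. Therefore $x^-=a$ and $Z=V(L)$, and both statements follow.
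\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:local}(b)]
Let $G,\lambda,s,t$ be a counter-example with $|V(G)|+|E(G)|$ minimum, and let $k=c(s,t)>p(s,t)$. Note that $k\ge 2$. Fix an edge $vt$ that is latest among the edges incident to $t$. A strictly later edge would lie on no temporal $s,t$-path and could be deleted, so $vt$ is a latest edge of $G$.

\medskip\noindent\textbf{Two families of paths.}
Every temporal $s,t$-cut of $G-v$ has at least $k-1$ vertices. By minimality, $G-v$ has a family $\cB$ of $k-1$ disjoint temporal $s,t$-paths. It follows that $s$ is not adjacent to $v$, as otherwise the temporal path $(s,v,t)$ could be added to $\cB$.

A \emph{fan} is a family of $k$ temporal paths from $s$ to $\{v,t\}$ such that no two share an internal vertex and none has $v$ or $t$ as an internal vertex. To see that a fan exists, form $G'$ as in Lemma~\ref{lem:lift}, keeping the times of the edges. By that lemma, $G',s,t'$ satisfy the hypothesis of the theorem. A temporal $s,t$-path of $G$, stopped at its first vertex in $\{v,t\}$, is a temporal $s,t'$-path of $G'$. So every temporal $s,t'$-cut of $G'$ is a temporal $s,t$-cut of $G$, and has at least $k$ vertices. By minimality, $G'$ has $k$ disjoint temporal $s,t'$-paths, and these form a fan in $G$.

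For a path $A$ of a fan, let $\bar A$ be $A$ itself if $A$ ends at $t$, and $A$ followed by the edge $vt$ otherwise. Each $\bar A$ is a temporal $s,t$-path. Since $p(s,t)<k$, we conclude that
\begin{equation}\label{eq:two}
\text{at least two paths of every fan end at $v$.}
\end{equation}

Choose a fan $\cA$ and a family $\cB$ as above so that $|E(\cA)\cup E(\cB)|$ is minimum. By~\eqref{eq:two}, at most $k-2$ edges of $E(\cA)$ are incident to $t$. Hence there is a path $P\in\cB$ whose last edge is not in $E(\cA)$. We name its last contacts with $\cA$ as follows.
\begin{itemize}
\item Let $y$ be the last vertex of $P-t$ that lies on a path of $\cA$, and let $Q$ be such a path. If $y=s$, choose $Q$ ending at $v$.
\item Let $u$ be the last vertex of $P-t$ that lies on a path of $\cA\setminus\{Q\}$, and let $R$ be such a path.
\end{itemize}
Put $P'=uPt$. Thus $P'$ avoids $v$, and no internal vertex of $P'$ lies on a path of $\cA\setminus\{Q\}$. The first claim says that $Q$ always arrives too late to continue along $P'$.

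\begin{claim}\label{cl:late}
If $z\neq t$ lies on both $Q$ and $P'$, then the walk $sQzPt$ is not temporal.
\end{claim}

\begin{proof}
Otherwise this walk contains a temporal $s,t$-path, and replacing $Q$ by that path gives another fan. No new edge is used. So, by the choice of $\cA$ and $\cB$, all edges of $Q$ after $z$ belong to $E(\cB)$. As the paths of $\cB$ are disjoint and avoid $v$, the part of $Q$ after $z$ is a final segment of some $B\in\cB$. We have $B\ne P$, because the last edge of $P$ is not in $E(\cA)$. Since $z$ lies on both $B$ and $P$, we get $z=s$ and $Q=B$. But then $Q$ ends at $t$ and meets $P-t$ only in $s$. So $y=s$, contrary to the choice of $Q$.
\end{proof}

Taking $z=s$ in Claim~\ref{cl:late} shows that $u\neq s$. Hence $u$ is an internal vertex of $R$, and $y$ is an internal vertex of both $Q$ and $P'$. Let $Z$ be the set of all common internal vertices of $Q$ and $P'$. Then $Z$ is non-empty and avoids $\{s,t\}$, so no obstruction in $G$ has its hub in $Z$.

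\begin{claim}\label{cl:edges}
The paths $Q$ and $P'$ are edge disjoint, and the penultimate vertex of $\bar Q$ is not in $Z$.
\end{claim}

\begin{proof}
Suppose that $e$ is a common edge, and let $z$ be the endpoint of $e$ that comes later on $P$. Then $z\neq t$, since $e$ is not the last edge of $P$. The path $Q$ reaches $z$ no later than $\lambda(e)$, and $P$ leaves $z$ no earlier than $\lambda(e)$. This contradicts Claim~\ref{cl:late}.

Now suppose that the penultimate vertex $z$ of $\bar Q$ is in $Z$. Then $z\ne v$, so $Q$ ends at $t$. By Claim~\ref{cl:late}, $P$ leaves $z$ before $Q$ reaches it, so $sPzQt$ is a temporal path. Replacing $P$ by this path in $\cB$ removes the last edge of $P$ from $E(\cA)\cup E(\cB)$ and adds no edge, a contradiction.
\end{proof}

\noindent\textbf{Finding an obstruction.}
We apply Lemma~\ref{lem:touch} three times. Each time, $D$ is a cycle containing $Q$, and $N$ is a path containing $P'$ or its reverse, whose internal vertices on $D$ are exactly those of $Z$. Such $D$ and $N$ are automatically edge disjoint. Indeed, a common edge would have an endpoint in $Z$, so it would belong to both $Q$ and $P'$, against Claim~\ref{cl:edges}.

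\begin{claim}\label{cl:X}
Every $s,t$-path of $G$ has an internal vertex on $\bar Q$ or on $P'$.
\end{claim}

\begin{proof}
Suppose that $X$ is an $s,t$-path with no such vertex, and let $r$ be its last vertex on $sRu$. Then $r\neq u$, and possibly $r=s$. Let $D$ be the cycle formed by $\bar Q$ and $sRrXt$. Let $N=tPuRr$, which follows $P$ and then $R$ backwards. The vertices of $uRr$ other than $r$ are not on $D$. So the internal vertices of $N$ on $D$ are those of $Z$, and the penultimate vertex of $N$ is not on $D$. By Lemma~\ref{lem:touch}(i), $Z$ contains the penultimate vertex of $\bar Q$ or that of $X$. The former is excluded by Claim~\ref{cl:edges}, and the latter by the choice of $X$.
\end{proof}

It remains to look at where $Q$ and $R$ end.

\begin{enumerate}
\item \emph{$Q$ ends at $t$.} By~\eqref{eq:two}, some $A\in\cA\setminus\{R\}$ ends at $v$. Then $\bar A$ contradicts Claim~\ref{cl:X}.

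\item \emph{$Q$ and $R$ end at $v$.} Let $D=Q\cup R$, and let $N$ be $P'$ followed by the edge $tv$. The penultimate vertex $t$ of $N$ is not on $D$. Both neighbors of $u$ along $D$ lie on $R$, so neither is in $Z$. This contradicts Lemma~\ref{lem:touch}(i).

\item \emph{$Q$ ends at $v$ and $R$ ends at $t$.} By~\eqref{eq:two}, some $A\in\cA\setminus\{Q\}$ ends at $v$. Let $D=Q\cup A$, and let $N$ be $sRuPt$ followed by the edge $tv$. Neither the second nor the penultimate vertex of $N$ is on $D$, so Lemma~\ref{lem:touch} applies to $N$ and to its reverse. Thus $Z$ is consecutive along $D$, and contains a neighbor of $s$ and a neighbor of $v$ along $D$. Hence $Z$ is the set of all internal vertices of $Q$, and every internal vertex of $\bar Q$ is $v$ or lies on $P$. Since $Q$, $R$ and $A$ are distinct, we have $k\ge3$, so $\cB$ has a path other than $P$. That path is disjoint from $P$ and avoids $v$, which contradicts Claim~\ref{cl:X}.
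\end{enumerate}

Every case leads to a contradiction, so there is no counter-example.
\end{proof}

\end{document}
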